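\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[A Cellular Proof of Turner's Nilpotency Theorem]
{A Cellular Proof of Turner's Nilpotency Theorem for Simplicial
Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turner showed that, for a connected simplicial commutative algebra of
characteristic 2 with finite Andr\'e-Quillen homology, nilpotency of the
homotopy operation $\alpha_{n-2}$ forces the homology to vanish from
degree $n$ on. We give a short proof by writing down one cycle in a
minimal cell model. It uses no spectral sequence, Adem relations,
completeness theorem or obstruction theory, and it requires the homology
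only to be bounded.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows, $\ell$ is a field of characteristic 2, and an
{\it algebra} is a simplicial commutative supplemented $\ell$-algebra
unless we say otherwise. An algebra $A$ is {\it connected} if
$\pi_{0}A=\ell$.

Turner proved in \cite{Tur1} that a connected algebra with finite homotopy
$\pi_{*}A$ and finite Andr\'e-Quillen homology $H^{Q}_{*}(A)$ has all of
its homology in degree 1. In \cite{Tur2} he traced this to the behavior of
Dwyer's operations \cite{Dwy}, indexed as
$$
\alpha_{i}=\delta_{m-i}:\pi_{m}A\to\pi_{2m-i}A,\qquad 0\leq i\leq m-2.
$$
Here $\alpha_{0}$ is the divided square $\gamma_{2}$. These operations
pass to the indecomposables $Q\pi_{*}A$ of the graded algebra $\pi_{*}A$.
We say that $\alpha_{i}$ acts {\it nilpotently} there if each homogeneous
element of degree at least $i+2$ is killed by some power of $\alpha_{i}$.
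The power may depend on the element. Our purpose is to give a simple proof
of the following.

\bigskip
\noindent {\bf Theorem A:} {\it Suppose that $A$ is a connected algebra
with $H^{Q}_{s}(A)=0$ for $s\gg 0$, and let $n\geq 2$. If $\alpha_{n-2}$
acts nilpotently on $Q\pi_{*}A$, then $H^{Q}_{s}(A)=0$ for all $s\geq n$.}
\bigskip

When $H^{Q}_{*}(A)$ is finite dimensional this is the main theorem of
\cite{Tur2}. The case $n=2$ gives the corresponding form of Turner's
corollary.

\bigskip
\noindent {\bf Corollary:} {\it For $A$ as in Theorem A, if every
homogeneous element of $\pi_{*}A$ of degree at least 2 is killed by an
iterate of $\gamma_{2}$, then $H^{Q}_{*}(A)$ is concentrated in degree 1.}
\bigskip

The idea is as follows. Let $e$ be a top cell, of dimension $n\geq 3$, in
a minimal model of $A$. Its boundary $z$ lies in the square of the
augmentation ideal $I$ of a finite subalgebra with, say, $d$ cells of
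dimension one. The boundary of the chain $\alpha_{n-2}^{s}(e)$ is then
$\alpha_{n-3}^{s}(z)$, which lies in $I^{w}$ for $w=2^{s+1}$ and has
degree $w+n-3$. But $I^{w}$ has no homotopy below degree $2w-d$. So for
large $s$ this chain can be corrected to a cycle, and collapsing the lower
cells shows that the cycle supports non-nilpotent operations.

\subsection*{Connection to earlier work}

Turner's motivation was Quillen's conjecture \cite{Qui} that the
Andr\'e-Quillen homology of a finite type map of Noetherian rings, if
bounded, vanishes above degree 2. He used his theorem to settle a
Cohen-Macaulay case in characteristic 2, and developed the method further
in \cite{Tur3}. Sch\"urg \cite{Sch} has recently given a proof of the
conjecture in positive characteristic, using a version of Turner's
criterion.

The plan of mapping $A$ to a free algebra on its top homology, and of
lifting the class $\alpha_{n-2}^{s}(x)$, is Turner's
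\cite[Theorem 2.1]{Tur2}. He obtains the lift in Quillen's spectral
sequence, with operations defined up to indeterminacy. The argument is a
nested induction on the homology and on the differentials, and it rests on
an annihilation result derived from the Adem relations. He also iterates
the boundary formula (\ref{bdry}) below, for a different purpose, in
\cite[Lemma 4.1]{Tur2}.

The argument closest to ours is in \cite[\S\S 2--3]{Sch}. It works at
every prime, but assumes that $\pi_{1}A=0$, that each $\pi_{i}A$ is finite
dimensional, and that $n\geq 3$. In that setting Sch\"urg already replaces
the Adem relations by a comparison of the growing weight with a
connectivity bound of slope two. For $d=0$ our inequality (\ref{bound})
is the one in his Theorem 3.5 at the prime 2. His proof uses the derived
adic filtration and its completeness, a relative lifting lemma for
filtered power maps, d\'ecalage, and obstruction theory in a Postnikov
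tower. He also reports an extension of the criterion to all primes by Liu,
which we have not seen.

What is new here is the treatment of classes in degree one, which Turner's
theorem allows, and the elementary form of the argument. Classes in degree
one merely shift the connectivity bound by $d$. We prove the bound by an
induction on cells with an increasing filtration, so no question of
convergence or completeness arises. The lifting step becomes one identity
of chains, and the detecting map is a quotient map. Beyond basic
simplicial homotopy theory, we quote only the construction of the
operations and the classical calculation of the homotopy of a free algebra
on one generator.

Attaching simplicial cells is a standard technique, going back to Andr\'e
\cite{And}, and Lemma \ref{minimal} is the analogue of the minimal cell
structure on a simply connected space. That the detecting map can be
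obtained by collapsing skeleta is a remark of Goerss recorded in
\cite[\S 2.1]{Tur3}.

\subsection*{Organization of this paper}

Section 1 states the two quoted results and constructs minimal cell
models. Section 2 reduces Theorem A to a lifting statement, establishes
the connectivity bound, and then produces the lift.

\section{Operations and cell models in characteristic 2}

For a simplicial vector space $V$, let $NV$ be the normalized chain
complex, with $N_{m}V=\bigcap_{i>0}\ker d_{i}$ and $\partial=d_{0}$. The
functor $N$ is exact, and the homology of $NV$ is $\pi_{*}V$. For an
algebra $B$ we write $I_{B}$ for the augmentation ideal and $I_{B}^{w}$
for its degreewise $w$-th power, with $I_{B}^{w}=B$ when $w\leq 0$. We put
$QB=I_{B}/I_{B}^{2}$. Then $H^{Q}_{*}(A)=\pi_{*}QX$ for any weak
equivalence $X\to A$ with $X$ cofibrant.

\subsection{Dwyer's operations on normalized chains}

For simplicial $\F_{2}$-vector spaces $U$ and $V$, Dwyer \cite{Dwy} (see
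also \cite[\S 3]{Goe}) constructs natural linear maps
$$
\Delta^{k}:(NU\otimes NV)_{m}\to N_{m-k}(U\otimes V),\qquad 0\leq 2k\leq m.
$$
For $k\geq 1$, in total degrees $m>2k$, they satisfy
\begin{equation}\label{dwyer}
\partial\Delta^{k-1}+\Delta^{k-1}\partial=\Delta^{k}+T\Delta^{k}T,
\end{equation}
where $T$ exchanges the factors. Let $A$ be an algebra with product $\mu$,
regarded over $\F_{2}$. For $x\in N_{m}A$ and $0\leq i\leq m-2$, put
$$
\alpha_{i}(x)=\mu\Delta^{i}(x\otimes x)+\mu\Delta^{i-1}(x\otimes\partial x)
\in N_{2m-i}A,
$$
with $\Delta^{-1}=0$. On cycles this formula induces the homotopy
operation $\alpha_{i}$. It commutes with maps of algebras, and naturality
of the $\Delta^{k}$ shows that
\begin{equation}\label{square}
\alpha_{i}(N_{m}J)\subseteq N_{2m-i}(J^{2})
\quad\text{for every simplicial ideal } J\subseteq A.
\end{equation}
We also need the standard formula
\begin{equation}\label{bdry}
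\partial\alpha_{i}(x)=\alpha_{i-1}(\partial x),\qquad 1\leq i\leq m-2.
\end{equation}
To check it, use (\ref{dwyer}) and $\mu T=\mu$ to get
\begin{align*}
\partial\mu\Delta^{i}(x\otimes x)
 &=\mu\Delta^{i}(\partial x\otimes x+x\otimes\partial x),\\
\partial\mu\Delta^{i-1}(x\otimes\partial x)
 &=\mu\Delta^{i}(\partial x\otimes x+x\otimes\partial x)
   +\mu\Delta^{i-1}(\partial x\otimes\partial x),
\end{align*}
and add.

\subsection{The homotopy of free algebras}

For an $\ell$-vector space $W$, let $K(W,k)$ be the simplicial vector
space whose normalized complex is $W$ placed in degree $k$. Put
$$
S(W,k)=\bigoplus_{j\geq 0}\Sym^{j}K(W,k),
$$
and call $j$ the {\it weight}. When $W=\ell$ we write $K(k)$ and $S(k)$,
and $\iota_{k}\in\pi_{k}S(k)$ denotes the fundamental class. The following
calculation is due to Cartan, Bousfield and Dwyer; see
\cite[Remark 2.3]{Dwy} and \cite[(3.5)]{Goe}.

\begin{proposition}\label{sphere}
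For $k\geq 1$, $\pi_{*}S(k)$ is the exterior algebra over $\ell$ on the
classes
$$
\alpha_{i_{1}}\cdots\alpha_{i_{r}}(\iota_{k}),\qquad r\geq 0,\quad
0\leq i_{1}\leq\cdots\leq i_{r}\leq k-2.
$$
\end{proposition}

In the notation of the references, these are the classes
$\delta_{I}(\iota_{k})$ with $I$ admissible, of excess at most $k$, and
with entries at least 2. The statement is given there over $\F_{2}$ and
passes to $\ell$ by extension of scalars.

The displayed generator has weight $2^{r}$. Its degree is at least
$2^{r+1}+k-2$, because each operation at least doubles the amount by which
the degree exceeds $k-2$. For $k=1$ the only generator is $\iota_{1}$.
Hence, for all $j,k\geq 1$,
\begin{equation}\label{conn}
\pi_{t}\Sym^{j}K(k)=0\quad\text{for } t<2j+k-2.
\end{equation}
A basis of $W$ splits $\Sym^{j}K(W,k)$ into a sum of tensor products of
such symmetric powers. So the K\"unneth theorem gives
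\begin{equation}\label{connW}
\pi_{t}\Sym^{j}K(W,k)=0\quad\text{for } j\geq 2 \text{ and } t\leq k.
\end{equation}

\subsection{Cell algebras and Andr\'e-Quillen homology}

Let $B$ be an algebra, let $k\geq 1$, and let
$z_{\lambda}\in N_{k-1}I_{B}$ be a family of cycles. {\it Attaching
$k$-cells} along the $z_{\lambda}$ means forming the algebra $B'$ freely
generated over $B$ by elements $e_{\lambda}\in N_{k}I_{B'}$ with
$\partial e_{\lambda}=z_{\lambda}$. The map $B\to B'$ is a cofibration. In
each degree, $B'$ is a polynomial ring over $B$ whose variables are the
iterated degeneracies of the $e_{\lambda}$.

A face of a variable is either a variable or an element of $I_{B}$. So
polynomial degree in these variables defines an increasing, exhaustive
filtration $F_{0}\subseteq F_{1}\subseteq\cdots$ of $I_{B'}^{w}$ by
simplicial subspaces. A polynomial lies in $I_{B'}^{w}$ exactly when its
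coefficients of degree $j$ lie in $I_{B}^{w-j}$ for every $j$. Therefore,
if $W$ is the vector space with basis the $e_{\lambda}$, and $F_{-1}=0$,
\begin{equation}\label{filt}
F_{j}/F_{j-1}\cong I_{B}^{w-j}\otimes_{\ell}\Sym^{j}K(W,k),\qquad j\geq 0.
\end{equation}
The case $w=0$ is a filtration of $B'$ itself, with $F_{0}=B$.

A {\it cell algebra} is a union $X=\bigcup_{k}X^{k}$, where
$X^{-1}=X^{0}=\ell$ and, for $k\geq 1$, $X^{k}$ is obtained from $X^{k-1}$
by attaching $k$-cells. It is cofibrant and connected, and the cells form
a basis of $N(QX)$. It is {\it finite} if it has finitely many cells. Any
finite set of elements of $X$ lies in a finite cell subalgebra. Indeed,
these elements involve finitely many cells, whose attaching cycles involve
finitely many cells of lower dimension, and so on.

\begin{lemma}\label{minimal}
Every connected algebra $A$ admits a weak equivalence $X\to A$ from a cell
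algebra in which each $k$-cell is attached along a cycle in
$N_{k-1}(I_{X^{k-2}}^{2})$. The $k$-cells then form a basis of
$H^{Q}_{k}(A)$.
\end{lemma}

\noindent {\it Proof:} For a map $\phi:B\to A$, let $\pi_{*}(A,B)$ be the
homology of the mapping cone of $NI_{B}\to NI_{A}$. A class of degree $k$
is represented by a cycle $z\in N_{k-1}I_{B}$ and a chain $a\in N_{k}I_{A}$
with $\partial a=\phi(z)$. Such a pair allows us to attach a $k$-cell $e$
along $z$ and to extend $\phi$ by $e\mapsto a$. We construct $X^{k}\to A$
inductively so that
\begin{itemize}
\item[(a)] $\pi_{t}(A,X^{k})=0$ for $t\leq k$;
\item[(b)] $\pi_{k+1}(A,X^{k-1})\to\pi_{k+1}(A,X^{k})$ is onto.
\end{itemize}
For $k=0$, (a) says that $A$ is connected and (b) is trivial.

Given $X^{k-1}$, attach one $k$-cell for each element of a basis of
$\pi_{k}(A,X^{k-1})$. By (b) for $k-1$, the attaching cycles can be chosen
in $X^{k-2}$. By (\ref{filt}) with $w=0$ and (\ref{connW}), the group
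$\pi_{t}(X^{k},X^{k-1})=\pi_{t}(X^{k}/X^{k-1})$ is zero for $t<k$ and is
spanned by the new cells for $t=k$. These cells map to a basis of
$\pi_{k}(A,X^{k-1})$, so
$$
\pi_{k}(X^{k},X^{k-1})\to\pi_{k}(A,X^{k-1})
$$
is an isomorphism. The exact sequence of the triple $(A,X^{k},X^{k-1})$
now gives (a) and (b) for $k$.

By (a), $X\to A$ is a weak equivalence. Since $X^{k-2}$ has no
$(k-1)$-cells, $N_{k-1}(QX^{k-2})=0$, so the attaching cycles of the
$k$-cells lie in $I_{X^{k-2}}^{2}$. Thus $N(QX)$ has zero differential,
which proves the last assertion. \hfill $\Box$

\section{Proof of Theorem A}

\subsection{Collapsing onto the top cells}

Let $A$ be a connected algebra and let $n\geq 2$. Assume that
$H^{Q}_{s}(A)=0$ for $s>n$, and put $W=H^{Q}_{n}(A)$. The model $X$ of
Lemma \ref{minimal} then equals $X^{n}$, and we identify $W$ with the span
of its $n$-cells. Dividing by the ideal generated by $I_{X^{n-1}}$ gives a
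map of algebras
$$
f:X\to S(W,n).
$$
It plays the role of the map that defines Turner's character map. We
identify $\pi_{*}X$ with $\pi_{*}A$, and $\pi_{n}S(W,n)$ with $W$.

\begin{theorem}\label{lift}
For every $x\in W$ and all sufficiently large $s$, there is a class
$y\in\pi_{*}A$ with $f_{*}(y)=\alpha_{n-2}^{s}(x)$.
\end{theorem}

Granting this for the moment, we deduce the main result.

\bigskip

\noindent {\it Proof of Theorem A:} Suppose that the conclusion fails, and
let $m\geq n$ be the largest degree with $W=H^{Q}_{m}(A)\neq 0$. Choose
$x\in W$ and a linear map $W\to\ell$ taking $x$ to $1$. Let $g$ be the
resulting composite $X\to S(W,m)\to S(m)$. Theorem \ref{lift} provides $s$
and $y\in\pi_{*}A$ with $g_{*}(y)=\alpha_{m-2}^{s}(\iota_{m})$. The degree
of $y$ is at least $m\geq n$, and for every $r\geq 0$
$$
g_{*}(\alpha_{n-2}^{r}(y))=\alpha_{n-2}^{r}\alpha_{m-2}^{s}(\iota_{m}).
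$$
As $n-2\leq m-2$, the right side is one of the exterior generators in
Proposition \ref{sphere}, so it is not decomposable. Hence
$\alpha_{n-2}^{r}(y)\neq 0$ in $Q\pi_{*}A$ for all $r$, contrary to the
hypothesis. \hfill $\Box$

\subsection{Connectivity of powers of the augmentation ideal}

Quillen's connectivity theorem \cite[(6.12)]{Qui} gives
$\pi_{t}(I_{B}^{w})=0$ for $t<w$ when $B$ is a cell algebra. We need a
bound of twice that slope, and we prove it directly.

\begin{proposition}\label{line}
Let $B$ be a finite cell algebra with $d$ cells of dimension one. Then,
for every integer $w$,
$$
\pi_{t}(I_{B}^{w})=0\quad\text{for } t<2w-d.
$$
\end{proposition}

\noindent {\it Proof:} This is clear for $B=\ell$. Assume it for $B$, and
let $B'$ be obtained by attaching one $k$-cell. By (\ref{filt}),
$I_{B'}^{w}$ is filtered with quotients
$I_{B}^{w-j}\otimes_{\ell}\Sym^{j}K(k)$. The first factor has no homotopy
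below degree $2(w-j)-d$. By (\ref{conn}), the second has none below $2j$
if $k\geq 2$, and none below $2j-1$ if $k=1$. By the K\"unneth theorem,
the quotients have no homotopy below $2w-d'$, where $d'$ is the number of
1-cells of $B'$. The same follows for each $F_{j}$ by the long exact
sequence, and then for their union $I_{B'}^{w}$. \hfill $\Box$

\subsection{Proof of Theorem \ref{lift}}

Let $e\in N_{n}X$ be the linear combination of $n$-cells corresponding to
$x$, so that $f(e)$ is a cycle representing $x$. By Lemma \ref{minimal},
$z=\partial e$ lies in $I_{X^{n-2}}^{2}$. If $n=2$, then $z=0$, and we may
take $y=\alpha_{0}^{s}[e]$ for any $s$.

Let $n\geq 3$. Since $z$ is a finite sum of products, there is a finite
cell subalgebra $B\subseteq X^{n-2}$ with $z\in N_{n-1}(I_{B}^{2})$. Let
$d$ be the number of its 1-cells, and take any $s\geq 0$ with
\begin{equation}\label{bound}
2^{s+1}>n+d-3.
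\end{equation}
For each $r\geq 0$ the chain $\alpha_{n-2}^{r}(e)$ has degree
$2^{r+1}+n-2\geq n$. So (\ref{bdry}) applies to it with $i=n-2$, and by
induction
$$
\partial\alpha_{n-2}^{s}(e)=\alpha_{n-3}^{s}(z).
$$
Put $w=2^{s+1}$. The right side is a cycle of degree $w+n-3$, and it lies
in $N(I_{B}^{w})$ by (\ref{square}). By (\ref{bound}), its degree is less
than $2w-d$. Proposition \ref{line} therefore shows that it equals
$\partial u$ for some $u\in N(I_{B}^{w})$. Thus
$$
\alpha_{n-2}^{s}(e)+u
$$
is a cycle in $NX$. Since $f$ kills $I_{B}$, it sends this cycle to
$\alpha_{n-2}^{s}(f(e))$. Its class $y$ satisfies
$f_{*}(y)=\alpha_{n-2}^{s}(x)$. \hfill $\Box$

\bigskip

\noindent {\bf Note:} If $H^{Q}_{1}(A)$ is finite dimensional, then every
$s$ satisfying (\ref{bound}) with $d=\dim_{\ell}H^{Q}_{1}(A)$ works for
all $x$ at once. The cells of dimension one do affect the answer. Let
$B=S(1)\otimes S(1)$, so that $\pi_{*}B$ is exterior on classes $a$ and
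$b$, and let $A$ be obtained by attaching a 3-cell along $ab$. Because
$ab\neq 0$, the class $\iota_{3}$ is not in the image of
$\pi_{3}A\to\pi_{3}S(3)$. By (\ref{bound}), $\alpha_{1}^{s}(\iota_{3})$
lifts for every $s\geq 1$.

\end{document}
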